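\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\LL}{{\mathscr L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\hx}{{\hat x}}
\newcommand{\hX}{{\hat X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\nuG}[1]{\nu^{\scriptscriptstyle G}_{#1}}
\newcommand{\nuWG}{\nuG{W}}
\newcommand{\MWG}{{\mathcal M}^{\scriptscriptstyle G}_W}
\newcommand{\SW}{{\mathcal S}_W}
\newcommand{\NW}{{\mathcal N}_W}
\newcommand{\Nmax}{{\mathcal N}_W^{\max}}
\newcommand{\dL}{\mathrm{dens}(\LL)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\SL}{\mathrm{SL}}

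\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Weak model sets of maximal density\\ in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Richard proved that a weak model set of maximal density in an abelian group is generic for the Mirsky measure, and that its hull has pure point dynamical spectrum for this measure. We extend this theorem to groups which need be neither abelian nor amenable. For every lattice and every compact window of positive measure, the hull carries the Mirsky measure if and only if the upper Banach density is maximal. The resulting system is isomorphic to the parameter space modulo the Haar periods of the window. If the lattice is cocompact, its Koopman representation is a direct sum of irreducibles, without any type~I assumption. We also construct averaging sequences, depending only on the group, along which maximal density is equivalent to genericity and determines all pattern frequencies. For cocompact lattices these can be taken to be averages over compact sets.
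\end{abstract}

\section{Introduction}

Consider a lattice $\LL$ in a product $G\times H$ of locally compact second countable groups, and a relatively compact window $W\subseteq H$. The $G$-coordinates of the lattice points in $G\times W$ form a weak model set. In abelian groups this construction goes back to Meyer \cite{Meyer}. The square-free integers and the visible lattice points are examples whose windows are compact and nowhere dense. If $\LL$ is replaced by a random coset from $\hX=(G\times H)/\LL$, one obtains a translation invariant probability measure on point sets, the \emph{Mirsky measure}.

Suppose that $G$ and $H$ are abelian and that $W$ is compact. Then the density of a weak model set along a tempered van Hove sequence is at most $\dL\cdot m_H(W)$, and Moody \cite{Moody} showed that almost every coset attains this value. Keller and Richard \cite[Thms.~2, 4, 5 and Cor.~6]{KR} proved that this one number determines all the statistics: a weak model set of maximal density is generic for the Mirsky measure, its pattern frequencies are given by a volume formula, and its hull with the Mirsky measure has pure point dynamical spectrum. Closely related results are due to Baake, Huck and Strungaru \cite{BHS}. The Mirsky system was later identified with a quotient of $\hX$, for compact windows in \cite{KR19} and for Borel windows in \cite{KRS}. Keller \cite{Keller} gave a topological counterpart in terms of generic factors. All these results concern abelian groups.

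For non-abelian groups, Bj\"orklund, Hartnick and Pogorzelski developed a theory of \emph{regular} model sets, whose windows have dense interior and a boundary of measure zero. They proved unique ergodicity and an isomorphism with $\hX$ in \cite{BHP1}, and pure point spherical diffraction for cocompact lattices and Gelfand pairs in \cite{BHP3}. For general compact windows, an extension to non-abelian groups is indicated in \cite[Sec.~9]{KR}. It leaves out the spectral statement, and everything concerning maximal density requires a van Hove sequence there, hence amenability.

Without amenability there are two obstacles. First, a hull need not carry any invariant measure. This happens for Toeplitz subshifts over non-amenable residually finite groups \cite{CG}, compare \cite{CDGJ} for their description by cut-and-project schemes. Second, maximal density along sets which are not almost invariant may carry no information about the hull, even if these sets satisfy the pointwise ergodic theorem and give every regular model set its correct density, see Example~\ref{ex:sparse}. Nevertheless the theorem survives. For arbitrary $G$ and $H$,
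\begin{itemize}
\item we identify the Mirsky system of any Borel window, and we prove that it has pure point dynamical spectrum whenever $\LL$ is cocompact (Theorem~\ref{theo:spectrum}),
\item we show that a hull carries the Mirsky measure exactly when the Banach density is maximal, and that such configurations have a continuous torus parametrisation (Theorem~\ref{theo:hull}),
\item we isolate a covering property of averaging sequences under which maximal density is equivalent to genericity and yields the pattern frequency formula (Theorem~\ref{theo:generic}),
\item and we show that such sequences always exist (Theorem~\ref{theo:existence}).
\end{itemize}
Cocompactness of $\LL$, a standing assumption in \cite{KR}, is used at two places only. One is the spectral statement, which is false without it. The other is the construction of admissible averaging \emph{sets}; for general lattices we average with continuous weights.

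Several ideas are borrowed. The passage to pairs consisting of a parameter and a configuration, and the way in which maximal density forces a measure onto the graph, are from \cite{KR}. Approximation of the window from outside is the method of \cite{BHS}, and the proof of Theorem~\ref{theo:spectrum}a adapts that of \cite{KRS}. Counting lattice points by an ergodic theorem for sets with thin boundary is a standard technique \cite{GN,BHP1}. For ergodic theorems beyond amenable groups see \cite{Nevo,BN}.

Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:results} states the results, and Section~\ref{sec:examples} contains examples. The proofs occupy Sections~\ref{sec:generic}--\ref{sec:sets}. Section~\ref{sec:outlook} records what remains open.

\section{The setting}\label{sec:setting}

\subsection{Assumptions and notations}
\begin{enumerate}[(1)]
\item $G$ and $H$ are \emph{locally compact second countable groups}, written multiplicatively, and $\LL\subseteq G\times H$ is a \emph{lattice}, i.e., a discrete subgroup of finite covolume. Hence $G$ and $H$ are unimodular. Their Haar measures are $m_G$ and $m_H$. We write $y=(y_G,y_H)$ for $y\in G\times H$ and assume that $\LL$ projects injectively to $G$ and densely to $H$. The pair $(H,\LL)$ is a \emph{scheme over $G$}. It is \emph{uniform} if $\hX:=(G\times H)/\LL$ is compact.
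\item A point $\hx=x\LL\in\hX$ is also regarded as a subset of $G\times H$. The groups $G$ and $H$ act on $\hX$ from the left. These actions commute and preserve the invariant probability measure $m_\hX$.
\item A \emph{window} is a relatively compact Borel set $W\subseteq H$. We put
\[
D_W:=\dL\cdot m_H(W),\qquad H_W:=\{h\in H: m_H(hW\triangle W)=0\},
\]
where $\dL$ is the inverse covolume of $\LL$. The elements of $H_W$ are the \emph{Haar periods} of $W$.
\item A \emph{weight} is a non-negative Borel function with integral one. For compact $A\subseteq G$ of positive measure, $u_A:=1_A/m_G(A)$. Neighbourhoods of the identity $e$ are always taken symmetric. For a compact such neighbourhood $K$ and a function $a$ on $G$, let
\[
a^K(t):=\sup_{g\in K}a(tg),\qquad \partial^KA:=AK\cap(G\setminus A)K .
\]
\item If $\pi$ is a unitary representation and $\mu$ a finite measure or an integrable function on $G$, then $\pi(\mu):=\int\pi(g)\,d\mu(g)$. The Koopman representation of an action is $\pi(g)\phi=\phi(g^{-1}\,\cdot\,)$. On $\hX$ we denote that of $H$ by $\sigma$. An action has \emph{pure point dynamical spectrum} if its Koopman representation is a direct sum of irreducible representations. For abelian $G$ this is the usual notion.
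\end{enumerate}

\subsection{Consequences of the assumptions}\label{sec:facts}
We collect the standard facts which we need.
\begin{enumerate}[(1)]
\item Weil's formula states that $\int_\hX\sum_{y\in\hx}\Phi(y)\,dm_\hX(\hx)=\dL\cdot(m_G\times m_H)(\Phi)$ for integrable $\Phi$.
\item The action of $G$ on $(\hX,m_\hX)$ is ergodic, because an invariant function lifts to a function on $H$ which is invariant under a dense subgroup.
\item If $m_H(W)>0$, then $H_W$ is a closed subgroup contained in $WW^{-1}$, hence compact.
\item\label{fact:kernel} For weights $c\in C_c(G)$ and $c'\in C_c(H)$, the operator $J=\pi(c)\sigma(c')$ maps $L^2(\hX)$ to continuous functions. It has the continuous kernel $(x\LL,z\LL)\mapsto\dL^{-1}\sum_{\ell\in\LL}(c\otimes c')(x\ell z^{-1})$. If the scheme is uniform, then $J$ is compact, and $J\psi(\hx)=\langle\psi,v_\hx\rangle$ with $\{v_\hx:\hx\in\hX\}$ compact in $L^2(\hX)$. In that case $L^2(\hX)$ is a direct sum of irreducible representations of $G\times H$, see \cite[Ch.~1]{GGPS}.
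\item\label{fact:markov} Let $R$ be a positivity preserving contraction of $L^1$ and $L^\infty$ of a probability space, and let $\phi\in L^2$. Then $\frac1n\sum_{i=1}^nR^i\phi$ converges a.e.\ and in $L^2$ \cite[Ch.~VIII]{DS}. If $R$ is also self-adjoint and positive semidefinite on $L^2$, then $R^n\phi$ converges a.e.\ \cite{Stein}.
\end{enumerate}

\subsection{The objects of interest}\label{sec:objects}
A \emph{configuration} is a measure $\nu=\sum_{t\in\Lambda}\delta_t$ with $\Lambda\subseteq G$ locally finite. We use the vague topology and the action $(S_g\nu)(E):=\nu(g^{-1}E)$. The \emph{hull} $\cO(\nu)$ is the orbit closure of $\nu$.
\begin{enumerate}[(1)]
\item For a bounded Borel function $\eta$ on $H$ with compact support, put
\[
\nuG\eta(\hx):=\sum_{y\in\hx}\eta(y_H)\,\delta_{y_G},\qquad \nuWG:=\nuG{1_W}.
\]
The configurations $\nuWG(\hx)$ are the weak model sets. We have $\nuG\eta(g\hx)=S_g\nuG\eta(\hx)$ and $\nuWG(h\hx)=\nuG{h^{-1}W}(\hx)$.
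\item Choose an open relatively compact identity neighbourhood $U$ with $\LL\cap(U^2\times W^{-1}W)=\{e\}$. All $\nuWG(\hx)$ belong to the compact metrisable $G$-space $\cD$ of configurations $\nu$ for which the sets $tU$, $t\in\supp\nu$, are pairwise disjoint. For $\nu\in\cD$ and $E\subseteq G$,
\begin{equation}\label{eq:count}
\nu(E)\leqslant m_G(EU)/m_G(U).
\end{equation}
\item The \emph{Mirsky measure} is $Q_W:=m_\hX\circ(\nuWG)^{-1}$. It is an ergodic invariant measure on the closure $\MWG$ of $\nuWG(\hX)$. Every invariant probability measure $P$ on $\cD$ has a density $D_P$, defined by $\int\nu\,dP(\nu)=D_P\cdot m_G$. Weil's formula gives $D_{Q_W}=D_W$.
\item\label{item:subgraph} For compact $W$ we consider the region below the graph of $\nuWG$,
\[
\SW:=\{(\hx,\nu)\in\hX\times\cD:\ \nu\leqslant\nuWG(\hx)\},
\]
and its projection $\NW$ to $\cD$. Suppose that $(\hx_n,\nu_n)\in\SW$, $\nu_n\to\nu$ and $t\in\supp\nu$. Then there are $y_n\in\hx_n$ with $y_{n,G}\to t$ and $y_{n,H}\in W$. So $(\hx_n)_n$ is relatively compact, and each of its limit points meets $\{t\}\times W$. It follows that $\SW$ is closed, that $\NW$ is compact, and that $\MWG\subseteq\NW$.
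\item The \emph{upper Banach density} of $\nu\in\cD$ is
\[
d^*(\nu):=\inf\Big\{\sup_{g\in G}\,(S_g\nu)(c):\ c\in C_c(G)\text{ a weight}\Big\}.
\]
If $G$ has a van Hove sequence $(A_n)_n$, this is the familiar number $\lim_n\sup_g\nu(gA_n)/m_G(A_n)$, as one sees by comparing $c$, $u_{A_n}*c$ and $u_{A_n}$.
\item Let $(a_n)_n$ be a sequence of weights. The \emph{empirical measures} of a point $z$ in a $G$-space are $Q_{n,z}:=\int a_n(g)\,\delta_{g^{-1}z}\,dm_G(g)$, and $z$ is \emph{generic} for $P$ if they converge weakly to $P$. For $c\in C_c(G)$,
\begin{equation}\label{eq:convolution}
\int a_n(g)\,(S_g^{-1}\nu)(c)\,dm_G(g)=\nu(a_n*c).
\end{equation}
The \emph{density} of $\nu$ along $(a_n)_n$ is $\lim_n\nu(a_n)$. For $a_n=u_{A_n}$ this is $\lim_n\nu(A_n)/m_G(A_n)$.
\end{enumerate}

\section{Main results}\label{sec:results}

In the theorems and corollaries of this section we assume $m_H(W)>0$.

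\subsection{The spectrum of the hull}

The first two theorems involve no averaging sequence.

\begin{theorem}[The Mirsky system]\label{theo:spectrum}
Let $W$ be any window.
\begin{enumerate}[a)]
\item The maps $\nuWG$ and $\hx\mapsto H_W\hx$ generate the same $\sigma$-algebra on $\hX$ modulo null sets. Thus $(\MWG,Q_W,S)$ is measure theoretically isomorphic to $H_W\backslash\hX$ with the image of $m_\hX$.
\item If the scheme is uniform, then $L^2(\hX)=\bigoplus_i\pi_i\otimes\sigma_i$ with irreducible representations $\pi_i$ of $G$ and $\sigma_i$ of $H$, and
\[
L^2(\MWG,Q_W)\cong\bigoplus_i\dim\big(\sigma_i^{H_W}\big)\cdot\pi_i ,
\]
where $\sigma_i^{H_W}$ is the space of $H_W$-fixed vectors. In particular, $(\MWG,Q_W,S)$ has pure point dynamical spectrum.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hulls which carry the Mirsky measure]\label{theo:hull}
Let $W$ be compact.
\begin{enumerate}[a)]
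\item Every $\nu\in\NW$ satisfies $d^*(\nu)\leqslant D_W$. Equality holds if and only if $Q_W(\cO(\nu))=1$.
\item The set $\Nmax:=\{\nu\in\NW:d^*(\nu)=D_W\}$ is invariant and has full Mirsky measure. For $\nu\in\Nmax$, all $\hx$ with $\nu\leqslant\nuWG(\hx)$ lie in a single $H_W$-orbit $\beta(\nu)$. The map $\beta:\Nmax\to H_W\backslash\hX$ is continuous and equivariant.
\end{enumerate}
\end{theorem}

If $d^*(\nu)<D_W$, then $Q_W(\cO(\nu))=0$ by ergodicity. So the density hypothesis in the following extension of \cite[Cor.~6]{KR}, which is immediate from the two theorems, cannot be weakened.

\begin{corollary}[Pure point spectrum]\label{cor:pp}
Let $W$ be compact and let $\nu=\nuWG(\hx)$ satisfy $d^*(\nu)=D_W$. Then $\beta$ is a measure theoretic isomorphism from $(\cO(\nu),Q_W,S)$ to $H_W\backslash\hX$. If the scheme is uniform, this system has pure point dynamical spectrum.
\end{corollary}

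In abelian groups topological weak mixing occurs only in trivial cases \cite[Thm.~1]{KR}. In general it is decided by the spectrum.

\begin{corollary}[Weak mixing]\label{cor:wm}
Let $W$ be compact. Then $(\supp Q_W,S)$ is topologically weakly mixing if and only if every finite-dimensional $G$-invariant subspace of $L^2(\hX)^{H_W}$ consists of constants.
\end{corollary}

\subsection{Generic configurations and pattern frequencies}

The following notion replaces tempered van Hove sequences.

\begin{definition}[Admissible sequences]\label{def:admissible}
A sequence $(a_n)_n$ of weights on $G$ is \emph{admissible} for the scheme $(H,\LL)$ if it has the following properties.
\begin{itemize}
\item[\rm(A1)] For every ergodic Borel action of $G$ on a standard probability space $(Y,P)$ and every bounded Borel function $\phi$, we have $\pi(a_n)\phi\to P(\phi)$ a.e.
\item[\rm(A2)] For every $\phi\in C_c(\hX)$ and every $\hx\in\hX$, we have $\pi(a_n)\phi(\hx)\to m_\hX(\phi)$.
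\item[\rm(A3)] For every compact $W\subseteq H$ and $\epsilon>0$ there is a weight $c\in C_c(G)$ such that
\[
\limsup_{n\to\infty}\nuWG(\hx)(|a_n*c-a_n|)\leqslant\epsilon\quad\text{for all }\hx\in\hX .
\]
\item[\rm(A4)] For every compact identity neighbourhood $K\subseteq G$ there are an integer $C$ and, for each $n$, indices $n_1,\dots,n_C$ tending to infinity with $n$, such that
\[
a_n^K\leqslant C\,(a_{n_1}+\dots+a_{n_C})+z_n ,
\]
where $z_n\geqslant0$ and $\nuWG(\hx)(z_n)\to0$ for all compact $W\subseteq H$ and all $\hx\in\hX$.
\end{itemize}
\end{definition}

For $a_n=u_{A_n}$, the covering property (A4) holds if $A_nK$ is covered, up to a negligible remainder, by boundedly many members of the sequence of comparable size. It is not required that $A_nK$ be close to $A_n$.

\begin{theorem}[Maximal density is equivalent to genericity]\label{theo:generic}
Let $W$ be compact, and let $(a_n)_n$ be admissible.
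\begin{enumerate}[a)]
\item $\limsup_n\nu(a_n)\leqslant D_W$ for all $\nu\in\NW$, and $\lim_n\nuWG(\hx)(a_n)=D_W$ for $m_\hX$-a.e.\ $\hx$.
\item For $(\hx,\nu)\in\SW$ the following are equivalent.
\begin{itemize}
\item[(i)] $\nu$ has \emph{maximal density}, i.e., $\lim_n\nu(a_n)=D_W$.
\item[(ii)] $(\hx,\nu)$ is generic for the lift of $m_\hX$ to the graph of $\nuWG$.
\item[(iii)] $\nu$ is generic for $Q_W$.
\end{itemize}
\item Let $\nu\in\NW$ have maximal density. Then $\nu\in\Nmax$. Given finite sets $\LL_1,\LL_0\subseteq\LL$ with $\LL_1\neq\emptyset$, let $\Lambda$ be the set of all $g\in G$ such that $g\ell_G\in\supp\nu$ for all $\ell\in\LL_1$ and for no $\ell\in\LL_0$. Then
\begin{equation}\label{eq:patterns}
\lim_{n\to\infty}\sum_{g\in\Lambda}a_n(g)=\dL\cdot m_H\Big(\bigcap_{\ell\in\LL_1}W\ell_H^{-1}\setminus\bigcup_{\ell\in\LL_0}W\ell_H^{-1}\Big).
\end{equation}
\item If $P$ is an ergodic invariant probability measure on $\NW$, then $\lim_n\nu(a_n)=D_P\leqslant D_W$ for $P$-a.e.\ $\nu$, with $D_P=D_W$ if and only if $P=Q_W$.
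\end{enumerate}
\end{theorem}

The last theorem shows that Theorem~\ref{theo:generic} imposes no restriction on the groups.

\begin{theorem}[Existence of admissible sequences]\label{theo:existence}
Let $G$ be a unimodular locally compact second countable group.
\begin{enumerate}[a)]
\item There is a sequence of continuous weights which is admissible for every scheme over $G$, and along which maximal density is a translation invariant property.
\item There is a sequence of compact sets $A_n\subseteq G$ such that $(u_{A_n})_n$ is admissible for every uniform scheme over $G$.
\end{enumerate}
\end{theorem}

So one sequence of sets serves all uniform schemes over $G$ and all compact windows. Almost every weak model set $\nu$ satisfies $\nu(A_n)/m_G(A_n)\to D_W$. Every one that does is generic for the Mirsky measure, has the pattern frequencies \eqref{eq:patterns}, and has a hull with pure point dynamical spectrum.

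\section{Examples}\label{sec:examples}

\subsection{Van Hove sequences and balls}

\begin{example}[Amenable groups]
Let $(A_n)_n$ be van Hove, i.e., $m_G(\partial^KA_n)/m_G(A_n)\to0$ for all $K$, and let $(A_n^{-1})_n$ be tempered. Then $(u_{A_n})_n$ is admissible for every uniform scheme. Indeed, (A1) is Lindenstrauss' theorem \cite{Lin}, (A2) follows from unique ergodicity of $\hX$ (see the proof of Lemma~\ref{lemma:limits}), and (A3) and (A4) follow from \eqref{eq:count}, with $C=1$ and $n_1=n$. For abelian groups we recover the results of \cite{KR} quoted in the introduction.\footnote{We average over $S_g^{-1}$ with $g\in A_n$, in accordance with \cite{KRS}. The configurations on $G\times H$ used in \cite{KR} are continuous functions of our pairs $(\hx,\nu)$.}
\end{example}

\begin{example}[Hyperbolic balls]\label{ex:balls}
Let $G=\SL_2(\R)$, and let $A_r$ consist of the elements which move a base point of the hyperbolic plane by at most $r$. Then $m_G(A_r)$ is proportional to $\cosh r-1$. The sequence $(u_{A_n})_{n\geqslant1}$ is admissible for every scheme. Property (A1), even for real $r\to\infty$, is contained in \cite{MNS}, and then (A2) for real $r$ follows from Lemma~\ref{lemma:equicont}. For a weight $c$ supported in $A_\epsilon$ we have
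$|1_{A_n}*c-1_{A_n}|\leqslant(1_{A_{n+2\epsilon}}-1_{A_{n-2\epsilon}})*c$.
So (A2) bounds the upper limit in (A3) by $2\sinh(2\epsilon)\,\dL\, m_H(\eta)$ for any $\eta\in C_c(H)$ with $\eta\geqslant1_W$. Finally (A4) holds because $A_nA_r\subseteq A_{n+r}$.
\end{example}

\begin{example}[Visible matrices]
Continue with Example~\ref{ex:balls}, and embed $\SL_2(\Z)$ diagonally in $G\times H$, where $H=\prod_{p\text{ prime}}\SL_2(\Z/p\Z)$. The window $W=\{h:h_p\neq I\text{ for all }p\}$ is compact, nowhere dense and of positive measure. Its weak model set consists of the $\gamma\in\SL_2(\Z)$ for which the entries of $\gamma-I$ have no common prime factor. It has maximal density.

To see this, count the $\gamma\neq I$ with $\gamma\equiv I\bmod p$ and entries bounded by $T$. There are none unless $p\leqslant2T$. The bottom row $w$ lies in $(0,1)+p\Z^2$ and determines the top row up to multiples of $pw$. So the count is $O\big(\sum_w(1+T/(p|w|))\big)=O(T^2/p^2)$. On $A_n$ we can take $T^2=O(m_G(A_n))$. Hence the primes $p>p_0$ remove a set of upper density $O(1/p_0)$. The primes $p\leqslant p_0$ define a clopen window containing $W$, to which Lemma~\ref{lemma:weyl} applies. Now let $p_0\to\infty$.
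\end{example}

\subsection{The role of the hypotheses}

\begin{example}[Property (A4) cannot be omitted]\label{ex:sparse}
Let $G=\Z$, $H=\R/\Z$ and $\LL=\{(j,j\alpha):j\in\Z\}$ with $\alpha$ irrational. The sets $A_n=\{\lfloor k^{3/2}\rfloor:1\leqslant k\leqslant n\}$ satisfy (A1) by \cite{BKQW}. Applied to characters this gives (A2), and (A3) is trivial. Let $E=\bigcup_nA_n$. For $j\notin E$ choose an open arc $I_j\ni j\alpha$ of length less than $2^{-|j|-2}$. By (A2),
\[
\card\{s\in A_n:s\alpha\in I_j\}\leqslant2^{-|j|-2}\,n
\]
for large $n$, and after shrinking $I_j$ this holds for all $n$. The compact window $W=H\setminus\bigcup_{j\notin E}I_j$ has measure at least $1/4$. These bounds, together with (A2) for finite unions of arcs, show that $\nu=\nuWG(\LL)$ has density $D_W$ along $(A_n)_n$. But $\supp\nu\subseteq E$, so $d^*(\nu)=0$, and the hull of $\nu$ has Mirsky measure zero.
\end{example}

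\begin{example}[The spectral statement]
For $G=\SL_2(\R)$, trivial $H$ and $\LL=\SL_2(\Z)$, the Mirsky system is $G/\LL$, which has the continuous spectrum given by Eisenstein series. So uniformity cannot be dropped from Theorem~\ref{theo:spectrum}b. Moreover, every Mirsky system over $\SL_2(\R)$ is mixing by the Howe--Moore theorem \cite{HM}. So infinite-dimensional $\pi_i$ must be allowed. It also follows that $\hX$ need not be distal, in contrast to what is suggested in \cite[Sec.~9]{KR}.
\end{example}

\begin{remark}[Diffraction and dynamical spectrum]
In abelian groups, the dynamical spectrum is pure point as soon as this holds for the subspace spanned by the functions $\nu\mapsto\nu(c)$, i.e., as soon as the diffraction is pure point \cite[Thm.~7]{BL}. This route to Theorem~\ref{theo:spectrum}b is not available in general. Let $G$ be the real Heisenberg group, $\Delta$ its integer lattice, and $z$ a generator of the centre of $\Delta$. Choose signs $\xi(\gamma)$, $\gamma\in\Delta$, with $\xi(\gamma z)=-\xi(\gamma)$, independently and uniformly on the cosets of $\langle z\rangle$. Consider the point process $g\cdot\{\xi=1\}$, with $g$ uniform in a fundamental domain. Each $\nu(c)$ is the sum of an element of $L^2(G/\Delta)$ and a function on which $z$ acts as $-1$. By the Stone--von Neumann theorem these functions span a direct sum of irreducibles. But for non-central $\gamma_0\in\Delta$, the products $\xi(\gamma)\xi(\gamma\gamma_0)$ span a copy of $\ell^2(\Delta/\langle z\rangle)$. So the Koopman representation contains the regular representation of $\R^2$.
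\end{remark}

\section{Configurations of maximal density}\label{sec:generic}

In this section $(a_n)_n$ is admissible. We begin with a version of Moody's uniform distribution theorem \cite{Moody}.

\begin{lemma}\label{lemma:weyl}
Let $\eta$ be a bounded Borel function on $H$ with compact support. Then $\nuG\eta(\hx)(a_n)\to\dL\cdot m_H(\eta)$ for a.e.\ $\hx$, and for all $\hx$ if $\eta$ is continuous.
\end{lemma}
\begin{proof}
For a weight $c\in C_c(G)$, the function $\phi(\hx)=\nuG\eta(\hx)(c)$ is bounded by \eqref{eq:count} and has integral $\dL\cdot m_H(\eta)$. It lies in $C_c(\hX)$ if $\eta$ is continuous. By \eqref{eq:convolution}, $\pi(a_n)\phi(\hx)=\nuG\eta(\hx)(a_n*c)$. So (A1) and (A2) give the claims with $a_n*c$ in place of $a_n$. Now use (A3) with $W=\supp\eta$ and $\epsilon=1,\frac12,\frac13,\dots$
\end{proof}

\paragraph{Proof of Theorem~\ref{theo:generic}}\quad\\
Let $(\hx,\nu)\in\SW$. For $\eta\in C_c(H)$ with $1_W\leqslant\eta\leqslant1$ put
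\[
\mu_\eta:=\nuG\eta(\hx)-\nu\geqslant0,\qquad \epsilon_\eta:=\dL\cdot m_H(\eta)-D_W .
\]
As $W$ is compact, $\epsilon_\eta$ can be made arbitrarily small.

\noindent a) Apply Lemma~\ref{lemma:weyl} to these $\eta$ and to $1_W$.

\noindent b) Clearly (ii) implies (iii). If (iii) holds, then $\nu(a_n*c)\to D_W$ for every weight $c\in C_c(G)$ by \eqref{eq:convolution}, and (A3) yields (i).

Assume (i). Then $\mu_\eta(a_n)\to\epsilon_\eta$ by Lemma~\ref{lemma:weyl}. As $0\leqslant\mu_\eta\leqslant\nuG{\supp\eta}(\hx)$, property (A4) gives
\begin{equation}\label{eq:defect}
\limsup_{n\to\infty}\mu_\eta(a_n^K)\leqslant C^2\epsilon_\eta ,
\end{equation}
where $C$ depends on $K$ but not on $\eta$. Let $c\in C_c(G)$ be a weight, and choose $K\supseteq\supp c$. Then $a_n*c\leqslant a_n^K$, while $\nuG\eta(\hx)(a_n*c)\to D_W+\epsilon_\eta$ by (A2). Letting $\epsilon_\eta\to0$ we obtain
\begin{equation}\label{eq:lower}
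\liminf_{n\to\infty}\nu(a_n*c)\geqslant D_W .
\end{equation}
The $\hX$-marginals of the empirical measures of $(\hx,\nu)$ converge to $m_\hX$ by (A2). As $\cD$ is compact, the empirical measures are tight. Let $P$ be one of their weak limit points. It is carried by $\SW$ and has marginal $m_\hX$. By \eqref{eq:convolution} and \eqref{eq:lower},
\[
D_W\leqslant\int\nu'(c)\,dP(\hx',\nu')\leqslant\int\nuWG(\hx')(c)\,dm_\hX(\hx')=D_W .
\]
Hence $\nu'$ and $\nuWG(\hx')$ agree on $\{c>0\}$ for $P$-a.e.\ $(\hx',\nu')$. Countably many such sets cover $G$. So $P$ is carried by the graph of $\nuWG$, which proves (ii).

\noindent c) The empirical measures of $\nu$ are carried by the closed set $\cO(\nu)$. Hence $Q_W(\cO(\nu))=1$ by b), and $\nu\in\Nmax$ by Theorem~\ref{theo:hull}a, whose proof does not use the present theorem.

Every $g\in\Lambda$ equals $y_G$ for exactly one $y\in\hx$. So the sum in \eqref{eq:patterns} is
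\[
\sum_{y\in\hx}a_n(y_G)\prod_{\ell\in\LL_1}\nu\{y_G\ell_G\}\prod_{\ell\in\LL_0}\big(1-\nu\{y_G\ell_G\}\big).
\]
Replace each $\nu\{y_G\ell_G\}$ by $\eta(y_H\ell_H)$. All factors lie in $[0,1]$, and each changes by $\mu_\eta\{y_G\ell_G\}$. Thus the sum changes by at most $(\card\LL_1+\card\LL_0)\,\mu_\eta(a_n^K)$, provided $K$ contains all $\ell_G$ involved. The new sum is $\nuG{\tilde\eta}(\hx)(a_n)$, where
\[
\tilde\eta(h)=\prod_{\ell\in\LL_1}\eta(h\ell_H)\prod_{\ell\in\LL_0}\big(1-\eta(h\ell_H)\big)
\]
defines an element of $C_c(H)$. It converges to $\dL\cdot m_H(\tilde\eta)$, and this number tends to the right hand side of \eqref{eq:patterns} as $\epsilon_\eta\to0$. Now \eqref{eq:defect} finishes the proof.

\noindent d) By (A1), $P$-a.e.\ $\nu$ is generic for $P$. Such a $\nu$ has density $D_P$ by \eqref{eq:convolution} and (A3). So $D_P\leqslant D_W$ by a). If $D_P=D_W$, then $\nu$ is also generic for $Q_W$ by b), and $P=Q_W$.
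\qed

\section{Random walk averages and Banach density}\label{sec:walk}

Fix a countable dense subgroup $\Gamma\subseteq G$, and a symmetric probability measure $\omega$ on $\Gamma$ with $\omega(e)\geqslant\frac12$ and $\omega(g)>0$ for all $g\in\Gamma$. Fix also a symmetric weight $b\in C_c(G)$. For $k\geqslant0$ define
\[
\omega_k:=\sum_{i\geqslant1}2^{-i}\omega^{*(k+i)},\qquad f_k:=b*\omega_k*b .
\]
Each $f_k$ is a symmetric, strictly positive weight in $C_0(G)$.

\begin{lemma}\label{lemma:harnack}
For every compact identity neighbourhood $K$ there is an integer $C\geqslant1$ such that, for all $k$,
\begin{enumerate}[a)]
\item $b*\omega_k*|b'|\leqslant C\|b'\|_\infty f_k$ for all continuous $b'$ supported in $K$,
\item $f_k(tg)\leqslant Cf_k(t)$ and $f_k(gt)\leqslant Cf_k(t)$ for all $t\in G$ and $g\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\omega*b$ is continuous and strictly positive, so $|b'|\leqslant C'\|b'\|_\infty\,\omega*b$ with $C'$ depending only on $K$. As $\omega_k*\omega\leqslant2\omega_k$, this proves a). The first inequality in b) is a) for $b'=b(\,\cdot\,g)$ and a larger compact set. The second one follows by symmetry.
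\end{proof}

\begin{lemma}\label{lemma:equicont}
Let $(a_n)_n$ be weights satisfying {\rm(A1)} and $\lim_{g\to e}\sup_n\|\delta_g*a_n-a_n\|_1=0$. Then {\rm(A2)} holds for every scheme over $G$.
\end{lemma}
\begin{proof}
Let $\phi\in C_c(\hX)$ and $\psi_n=\pi(a_n)\phi$. As $H$ commutes with $G$,
\[
\|\pi(g)\sigma(h)\psi_n-\psi_n\|_\infty\leqslant\|\delta_g*a_n-a_n\|_1\|\phi\|_\infty+\|\sigma(h)\phi-\phi\|_\infty .
\]
So $(\psi_n)_n$ is equicontinuous. It converges to $m_\hX(\phi)$ on a dense set by (A1), hence everywhere.
\end{proof}

\paragraph{Proof of Theorem~\ref{theo:existence}a}\quad\\
For the rest of this section let $a_n:=\frac1n\sum_{i=1}^nf_0^{*i}$. A vector fixed by $\pi(f_0)$ is $G$-invariant, by strict convexity of the Hilbert norm and positivity of $f_0$. So (A1) follows from item~(\ref{fact:markov}) of Section~\ref{sec:facts}. We can write $a_n=\lambda_n*f_0=f_0*\lambda_n$ with probability measures $\lambda_n$. Hence Lemma~\ref{lemma:equicont} gives (A2), and Lemma~\ref{lemma:harnack}b gives
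\begin{equation}\label{eq:harnack}
a_n(tg)\leqslant Ca_n(t),\qquad a_n(gt)\leqslant Ca_n(t)\qquad(t\in G,\ g\in K).
\end{equation}
The first inequality implies (A4). For weights $c$ supported in a fixed compact set, Lemma~\ref{lemma:harnack}a gives $|a_n*c-a_n|\leqslant C\|b*c-b\|_\infty\,a_n$. As $\nu(a_n)\leqslant\max_{\nu'\in\cD}\nu'(b)$ for $\nu\in\cD$, property (A3) follows.

Finally, let $\nu$ have maximal density, and let $\mu_\eta$ be as in Section~\ref{sec:generic}. Then $S_g\nu=\nuG\eta(g\hx)-S_g\mu_\eta$, and $(S_g\mu_\eta)(a_n)\leqslant C\mu_\eta(a_n)\to C\epsilon_\eta$ by \eqref{eq:harnack}. Letting $\epsilon_\eta\to0$, we see from Lemma~\ref{lemma:weyl} that $S_g\nu$ has maximal density.
\qed

\medskip
The next lemma expresses the uniqueness of the stationary measure on $\hX$, compare \cite{BHP1}.

\begin{lemma}\label{lemma:limits}
For any sequence $(\hx_n)_n$ in $\hX$, every vague limit point $\lambda$ of $(Q_{n,\hx_n})_n$ equals $\kappa\, m_\hX$ for some $\kappa\in[0,1]$.
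\end{lemma}
\begin{proof}
The operator $\pi(f_0)$ preserves $C_0(\hX)$, and $\|a_n*f_0-a_n\|_1\leqslant2/n$. Hence $\lambda(\pi(f_0)\phi)=\lambda(\phi)$ for all $\phi\in C_0(\hX)$. For $\phi\in C_c(\hX)$ we get $\lambda(\phi)=\lambda(\pi(a_n)\phi)\to\lambda(\hX)\,m_\hX(\phi)$, by (A2) and dominated convergence.
\end{proof}

\paragraph{Proof of Theorem~\ref{theo:hull}}\quad\\
a) Let $(\hx,\nu)\in\SW$, and let $c\in C_c(G)$ be a weight. Approximating $a_n$ in $L^1$ by compactly supported weights, we see from \eqref{eq:count} and \eqref{eq:convolution} that $\sup_g(S_g\nu)(a_n*c)\geqslant d^*(\nu)$. Choose $g_n$ with $(S_{g_n}\nu)(a_n*c)\geqslant d^*(\nu)-1/n$. Let $P$ be a vague limit point of the measures $Q_{n,(g_n\hx,S_{g_n}\nu)}$ on the locally compact space $\SW\cap(\hX\times\cO(\nu))$. The projection of this space to $\hX$ is proper, so $P$ has marginal $\kappa\,m_\hX$ by Lemma~\ref{lemma:limits}. The continuous function $(\hx',\nu')\mapsto\nu'(c)$ has compact support, since it vanishes unless $\hx'$ meets $\supp c\times W$. Therefore
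\[
d^*(\nu)\leqslant\int\nu'(c)\,dP(\hx',\nu')\leqslant\kappa\int\nuWG(\hx')(c)\,dm_\hX(\hx')=\kappa D_W\leqslant D_W .
\]
This bound holds for compact windows of measure zero as well.

Suppose that $d^*(\nu)=D_W>0$. Then $\kappa=1$, and $\nu'$ agrees with $\nuWG(\hx')$ on $\{c>0\}$ for $P$-a.e.\ $(\hx',\nu')$. So for $m_\hX$-a.e.\ $\hx'$ some element of $\cO(\nu)$ agrees with $\nuWG(\hx')$ on $\{c>0\}$. Apply this to a sequence of weights for which the sets $\{c>0\}$ increase to $G$. As $\cO(\nu)$ is closed, it contains $\nuWG(\hx')$ for a.e.\ $\hx'$. Conversely, if $Q_W(\cO(\nu))=1$, then $\sup_g(S_g\nu)(c)\geqslant\int\nu'(c)\,dQ_W(\nu')=D_W$ for every weight $c\in C_c(G)$.

\noindent b) Invariance is clear. By ergodicity, $Q_W$-a.e.\ $\nu$ satisfies $\cO(\nu)=\supp Q_W$, so it lies in $\Nmax$ by a). Let $\nu\in\Nmax$ be dominated by both $\nuWG(\hx)$ and $\nuWG(\hx')$. As $\nu\neq0$, the two cosets contain points with the same $G$-coordinate. Hence $\hx'=h\hx$ for some $h\in H$. As $y\mapsto y_G$ is injective on $\hx$, we get $\nu\leqslant\nuG{W\cap h^{-1}W}(\hx)$. So a) yields $m_H(W)\leqslant m_H(W\cap h^{-1}W)$, i.e., $h\in H_W$. Thus $\beta$ is well defined and equivariant.

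If $\nu_n\to\nu$ in $\Nmax$ and $(\hx_n,\nu_n)\in\SW$, then $(\hx_n)_n$ is relatively compact, and all its limit points $\hx$ satisfy $(\hx,\nu)\in\SW$, see item~(\ref{item:subgraph}) of Section~\ref{sec:objects}. Hence $\beta(\nu_n)\to\beta(\nu)$.
\qed

\section{The Mirsky system}\label{sec:mirsky}

\paragraph{Proof of Theorem~\ref{theo:spectrum}}\quad\\
a) For $h\in H_W$ we have $\nuWG(h\hx)=\nuG{h^{-1}W}(\hx)=\nuWG(\hx)$ a.e., by Weil's formula. So every square integrable function of $\nuWG$ lies in $L^2(\hX)^{H_W}=L^2(H_W\backslash\hX)$.

For the converse we follow \cite{KRS}, using the weights from Theorem~\ref{theo:existence}a. By Lemma~\ref{lemma:weyl} and separability of $C(\overline W)$, there is a set $X_1\subseteq\hX$ of full measure such that
\[
\nuG{\eta1_W}(\hx)(a_n)\to\dL\int_W\eta\,dm_H\qquad\text{for all }\hx\in X_1\text{ and }\eta\in C(H).
\]
Let $\hx,\hx'\in X_1$ with $\nuWG(\hx)=\nuWG(\hx')$. This configuration is non-zero, so $\hx'=h\hx$ for some $h\in H$. For $y\in\hx$ we then have $y_H\in W$ if and only if $hy_H\in W$. Hence $\nuG{\eta1_W}(\hx')=\nuG{\eta(h\,\cdot\,)1_W}(\hx)$, and so $\int_W\eta\,dm_H=\int_{hW}\eta\,dm_H$ for all $\eta\in C(H)$. Thus $h\in H_W$.

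By Lusin's theorem we may assume that $X_1$ is a countable union of compact sets on which $\nuWG$ is continuous. The map $\nuWG(\hx)\mapsto H_W\hx$ is well defined on $\nuWG(X_1)$. It is continuous on the image of each of these compact sets, hence Borel. This proves a).

\noindent b) By item~(\ref{fact:kernel}) of Section~\ref{sec:facts}, $L^2(\hX)$ is a direct sum of irreducible $(G\times H)$-spaces $\cH$. We show that each $\cH$ is a tensor product. This is standard if $G$ or $H$ is of type~I. In general we use compactness instead, in the spirit of the tensor product theorem for automorphic representations \cite[Ch.~3]{GGPS}.

Let $\cA$ be the von Neumann algebra generated by $\pi(G)$ on $\cH$. Its commutant $\cA'$ contains $\sigma(H)$. The centre of $\cA$ commutes with both groups, so $\cA$ is a factor. Choose weights $c\in C_c(G)$ and $c'\in C_c(H)$ such that $J=\pi(c)\sigma(c')$ is non-zero on $\cH$, and put
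\[
T=\pi(c)^*\pi(c)\in\cA,\qquad T'=\sigma(c')^*\sigma(c')\in\cA'.
\]
Then $TT'=J^*J$ is compact and non-zero. Let $p\in\cA$ and $p'\in\cA'$ be the spectral projections of $T$ and $T'$ for $[\epsilon,\infty)$. For small $\epsilon>0$ we have $0\neq pp'\leqslant\epsilon^{-2}TT'$, so that $pp'$ has finite rank. The kernel of the homomorphism $x\mapsto xp'$ on $\cA$ is a proper weakly closed ideal in a factor, hence zero. So $p\cA p$ embeds into the operators on the finite-dimensional space $pp'\cH$, and $\cA$ has a minimal projection.

For a factor with a minimal projection one has $\cH=\cH_1\otimes\cH_2$ with $\cA=B(\cH_1)\otimes1$ and $\cA'=1\otimes B(\cH_2)$, see \cite[Ch.~V.1]{Tak}. Thus $G$ acts on $\cH_1$ and $H$ acts on $\cH_2$. Both actions are irreducible because $\cH$ is. This gives the decomposition of $L^2(\hX)$. Passing to $H_W$-fixed vectors and using a) gives that of $L^2(\MWG,Q_W)$.
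\qed

\begin{lemma}\label{lemma:finite}
The isotypic component in $L^2(\hX)$ of a finite-dimensional irreducible representation of $G$ is finite-dimensional, is invariant under $H$, and consists of continuous functions.
\end{lemma}
\begin{proof}
Intertwiners from the given representation into $L^2(\hX)$ correspond to square integrable maps $\Phi:\hX\to\C^d$ which are equivariant for the dual representation. For two such maps, $\langle\Phi(\hx),\Phi'(\hx)\rangle$ is invariant, hence a.e.\ constant. So an orthonormal family of them has at most $d$ members, and the isotypic component is finite-dimensional. It is $H$-invariant because $H$ commutes with $G$. If $c$ and $c'$ are concentrated near the identity, then $\pi(c)\sigma(c')$ maps the component onto itself, so its elements are continuous.
\end{proof}

\paragraph{Proof of Corollary~\ref{cor:wm}}\quad\\
If the condition holds, then $Q_W\times Q_W$ is ergodic by Theorem~\ref{theo:spectrum}a, so the action on its support is topologically transitive. Otherwise, Lemma~\ref{lemma:finite} provides a non-constant continuous map $\Phi:H_W\backslash\hX\to\C^d$ which is equivariant for a unitary representation of $G$. By Theorem~\ref{theo:hull}b, the function $\|\Phi(\beta(\nu))-\Phi(\beta(\nu'))\|$ is continuous, invariant and non-constant on $(\Nmax\cap\supp Q_W)^2$. This is a dense invariant subset of $(\supp Q_W)^2$, which therefore is not topologically transitive.
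\qed

\section{Admissible sets: Proof of Theorem~\ref{theo:existence}b}\label{sec:sets}

If $G$ is compact, then $A_n=G$ will do: (A1), (A3) and (A4) are immediate, and (A2) follows from Lemma~\ref{lemma:equicont}. So let $G$ be non-compact. We keep the notation $\Gamma,\omega,\omega_k,b,f_k$ of Section~\ref{sec:walk}.

The plan is as follows. We cut $f_k$ into horizontal layers and place these at disjoint positions in $G$. The layers average out the weakly mixing part of $L^2(\hX)$, wherever they are placed. A thickened layer is contained in a lower layer, so we obtain (A4) by including \emph{all} assignments of layers to positions. Finally we take many disjoint translates of the resulting set. This takes care of the finite-dimensional part of $L^2(\hX)$ and of (A1).

\subsection{Separated sets of translations}

For a finite signed measure $\mu$ on $G$ let $\|\mu\|_*:=\sup_\pi\|\pi(\mu)\|$, where $\pi$ ranges over all unitary representations. This norm is submultiplicative and bounded by the total variation. For finite $F\subseteq G$ let $\varepsilon_F$ be the uniform probability measure on $F$.

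In any unitary representation, $R=\pi(\omega)$ satisfies $0\leqslant R\leqslant1$ and
\[
\langle(1-R)\xi,\xi\rangle=\tfrac12\sum_{g\in\Gamma}\omega(g)\|\pi(g)\xi-\xi\|^2 .
\]
So $R^r$ converges strongly, as $r\to\infty$, to the projection onto the $G$-invariant vectors. As $x^{2r}(1-x)\leqslant1/(2r)$ on $[0,1]$, we also get for $g\in\Gamma$
\begin{equation}\label{eq:lazy}
\|(\delta_g-\delta_e)*\omega^{*r}\|_*\leqslant(r\omega(g))^{-1/2},\qquad
\|\omega^{*r}*(\delta_g-\delta_e)\|_*\leqslant(r\omega(g))^{-1/2},
\end{equation}
the second inequality by taking adjoints.

Let $\cZ$ be the closed linear span, in total variation, of all $(\delta_g-\delta_e)*\mu$ with $g\in\Gamma$ and $\mu$ a finite measure. It contains each $\delta_e-\omega^{*r}$. By the Hahn--Banach theorem it also contains each integrable function with integral zero, since a $\Gamma$-invariant element of $L^\infty(G)$ is constant.

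\begin{lemma}\label{lemma:separated}
Let $B\subseteq G$ be compact and non-empty, $\cZ_0\subseteq\cZ$ finite, and $\epsilon>0$. There is a finite non-empty set $F\subseteq\Gamma$ such that the sets $sB$, $s\in F$, are pairwise disjoint and $\|\varepsilon_F*\zeta\|_*\leqslant\epsilon$ for all $\zeta\in\cZ_0$.
\end{lemma}
\begin{proof}
It suffices to treat finitely many $\zeta$ of the form $\delta_g-\delta_e$ with $g\in\Gamma$. Use \eqref{eq:lazy} and approximate $\omega^{*r}$ in total variation. This gives $\mu=\frac1N\sum_{j=1}^N\delta_{s_j}$ with $s_j\in\Gamma$ and $\|\mu*\zeta\|_*\leqslant\epsilon/2$ for all these $\zeta$. By repeating the $s_j$ we can make $N$ as large as we wish.

Let $B'=\bigcup_js_jB$. Choose $x_1,\dots,x_{2N}\in\Gamma$ such that the $4^N$ sets
\[
x_{2N}^{\alpha_{2N}}\cdots x_1^{\alpha_1}B',\qquad\alpha\in\{0,1\}^{2N},
\]
are pairwise disjoint. This can be done successively, because each $x_i$ only has to avoid a compact set determined by its predecessors. Let $X_i=\{x_{2i-1},\,x_{2i},\,x_{2i}x_{2i-1}\}$ and
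\[
F:=\bigcup_{j=1}^NX_N\cdots X_{j+1}\,X_{j-1}\cdots X_1\,s_j .
\]
The omitted index $j$ and the chosen factors can be read off from $\alpha$. So $F$ has $N3^{N-1}$ elements, and the sets $sB$, $s\in F$, are pairwise disjoint. We claim that
\begin{equation}\label{eq:omit}
\|\varepsilon_F-\varepsilon_{X_N}*\dots*\varepsilon_{X_1}*\mu\|_*\leqslant\sqrt{11/N}.
\end{equation}
This gives $\|\varepsilon_F*\zeta\|_*\leqslant\epsilon/2+2\sqrt{11/N}$, which proves the lemma.

Consider first $T=\frac13(U_1+U_2+U_1U_2)$ with unitary $U_1,U_2$. For a vector $\xi$ put $v_1=U_1\xi$, $v_2=U_2\xi$ and $v_3=U_1U_2\xi$. Then
\[
\|\xi\|^2-\|T\xi\|^2=\tfrac19\sum_{i<j}\|v_i-v_j\|^2,\qquad
\xi-T\xi=(\xi-v_2)+\tfrac13(v_2-v_1)+\tfrac13(v_2-v_3).
\]
As $\|\xi-v_2\|=\|v_1-v_3\|$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:loss}
\|\xi-T\xi\|^2\leqslant11\,\big(\|\xi\|^2-\|T\xi\|^2\big).
\end{equation}
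In any unitary representation, the operators $T_i=\pi(\varepsilon_{X_i})^*$ are of this form. Put $\xi_N=\xi$ and $\xi_{j-1}=T_j\xi_j$. The adjoint of the operator belonging to the measure in \eqref{eq:omit} maps $\xi$ to
\[
\frac1N\sum_{j=1}^N\pi(s_j)^*\,T_1\cdots T_{j-1}(1-T_j)\xi_j .
\]
By \eqref{eq:loss} and telescoping, $\sum_j\|(1-T_j)\xi_j\|^2\leqslant11\|\xi\|^2$. Now \eqref{eq:omit} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The construction}

For $k\geqslant2$ choose $\theta_k>0$ so small that
\begin{equation}\label{eq:theta}
\int\min(f_k,\theta_k)\,dm_G\leqslant1/k .
\end{equation}
The layers $E_{k,j}:=\{f_k\geqslant j\theta_k\}$, $j\geqslant1$, are compact, decrease with $j$, and are empty for $j$ larger than some $N_k$. Choose $t_{k,1},\dots,t_{k,N_k}\in G$ such that the sets $t_{k,i}E_{k,1}$ are pairwise disjoint, and let $B_k$ be their union. For each permutation $\tau$ of $\{1,\dots,N_k\}$ put
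\[
B_{k,\tau}:=\bigcup_{j=1}^{N_k}t_{k,\tau(j)}E_{k,j}\subseteq B_k .
\]
Starting from $r_2=1$, we define finite sets $F_k\subseteq\Gamma$ and integers $r_k$ inductively. Given $r_k$, Lemma~\ref{lemma:separated} provides $F_k$ such that the sets $sB_k$, $s\in F_k$, are pairwise disjoint and
\begin{equation}\label{eq:F}
\|\varepsilon_{F_k}*(\delta_e-\omega^{*r_k})\|_*\leqslant2^{-k},\qquad
\sum_\tau\|\varepsilon_{F_k}*(u_{B_{k,\tau}}-b)\|_*\leqslant2^{-k}.
\end{equation}
Then \eqref{eq:lazy} provides $r_{k+1}>r_k$ with
\begin{equation}\label{eq:r}
\|(\varepsilon_{F_k}-\delta_e)*\omega^{*r_{k+1}}\|_*\leqslant2^{-k}.
\end{equation}
Let $(A_n)_n$ enumerate the compact sets
\[
A_{k,\tau}:=F_kB_{k,\tau}
\]
in the order of increasing $k$. No scheme enters this definition. We have $u_{A_{k,\tau}}=\varepsilon_{F_k}*u_{B_{k,\tau}}$. The measure of $A_{k,\tau}$ does not depend on $\tau$, and \eqref{eq:theta} gives
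\begin{equation}\label{eq:size}
1-\frac1k\leqslant\frac{\theta_k\,m_G(A_{k,\tau})}{\card F_k}\leqslant1 .
\end{equation}

\paragraph{Proof of (A4)}\quad\\
Given $K$, let $C$ be as in Lemma~\ref{lemma:harnack}. Then $E_{k,j}K\subseteq\{f_k\geqslant j\theta_k/C\}$, which is contained in $E_{k,\lfloor j/C\rfloor}$ if $j\geqslant C$. The map $j\mapsto\lfloor j/C\rfloor$ is injective on each residue class modulo $C$. So for $i=1,\dots,C$ there is a permutation $\tau_i$ with $\tau_i(\lfloor j/C\rfloor)=\tau(j)$ whenever $C\leqslant j\leqslant N_k$ and $j\equiv i\bmod C$. It follows that
\[
A_{k,\tau}K\subseteq A_{k,\tau_1}\cup\dots\cup A_{k,\tau_C}\cup Z_{k,\tau},
\]
where $Z_{k,\tau}$ is a union of at most $C\card F_k$ left translates of $\{f_k\geqslant\theta_k/C\}$. Let $\nu=\nuWG(\hx)$, and let $C'$ be the constant of Lemma~\ref{lemma:harnack} for the closure of the set $U$ in \eqref{eq:count}. By \eqref{eq:count} and \eqref{eq:theta}, each of these translates has $\nu$-measure at most
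\[
\frac{m_G\{f_k\geqslant\theta_k/(CC')\}}{m_G(U)}\leqslant\frac{CC'}{k\,\theta_k\,m_G(U)} .
\]
With \eqref{eq:size} we get $\nu(Z_{k,\tau})/m_G(A_{k,\tau})=O(1/k)$. As $u_A^K=1_{AK}/m_G(A)$, this proves (A4).
\qed

\paragraph{Proof of (A1)}\quad\\
We use a square function comparison of a kind familiar from subsequence ergodic theorems, compare \cite{BJR}. In the Koopman representation let $R=\pi(\omega)$ and $T_k=\pi(\varepsilon_{F_k})$. Then
\[
T_k-R^{r_{k+1}}=T_k(1-R^{r_k})+T_k(R^{r_k}-R^{r_{k+1}})+(T_k-1)R^{r_{k+1}}.
\]
The first and last terms have norm at most $2^{-k}$ by \eqref{eq:F} and \eqref{eq:r}. As $\sum_k(x^{r_k}-x^{r_{k+1}})^2\leqslant1$ on $[0,1]$, the spectral theorem shows that $\sum_k\|(T_k-R^{r_{k+1}})\psi\|_2^2<\infty$ for all $\psi\in L^2(P)$. Hence $T_k\psi\to P(\psi)$ a.e., by item~(\ref{fact:markov}) of Section~\ref{sec:facts}. Take $\psi=\pi(b)\phi$. By \eqref{eq:F} we have $\sum_{k,\tau}\|\pi(u_{A_{k,\tau}})\phi-T_k\psi\|_2<\infty$, and (A1) follows.
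\qed

\subsection{Equidistribution of layers}

Fix a uniform scheme over $G$. For (A3) we need slightly more general layers. Given $0\leqslant b'\in C_c(G)$, put $f_k'=b*\omega_k*b'$ and $E'_{k,j}=\{f'_k\geqslant j\theta_k\}$. For any sequence $\mathbf t=(t_j)_{j\geqslant1}$ in $G$ let
\[
w_{k,\mathbf t}[b']:=\theta_k\sum_{j\geqslant1}\varepsilon_{F_k}*1_{t_jE'_{k,j}} .
\]
This sum is finite, because $f_k'$ is bounded.

\begin{lemma}\label{lemma:layers}
For every $\phi\in C(\hX)$,
\[
\lim_{k\to\infty}\ \sup_{\mathbf t}\ \big\|\pi(w_{k,\mathbf t}[b'])\phi-m_G(b')\,m_\hX(\phi)\big\|_\infty=0 .
\]
\end{lemma}
\begin{proof}
Let $M=m_G(b')$ and $\chi_k=\theta_k\sum_j1_{E'_{k,j}}$. By Lemma~\ref{lemma:harnack}a there is $C\geqslant1$ with $f_k'\leqslant Cf_k$ for all $k$. As $0\leqslant f'_k-\chi_k\leqslant\min(f_k',\theta_k)$, we have $\|f_k'-\chi_k\|_1\leqslant C/k$ by \eqref{eq:theta}.

We first smooth the layers. Given $\epsilon>0$, choose weights $c\in C_c(G)$ and $c'\in C_c(H)$ such that $\|\delta_g*b-b\|_1\leqslant\epsilon$ for $g\in\supp c$ and $\|\sigma(c')\phi-\phi\|_\infty\leqslant\epsilon$. As the layers are nested, we have for $g\in\supp c$
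\[
\theta_k\sum_j\|\delta_g*1_{E'_{k,j}}-1_{E'_{k,j}}\|_1=\|\delta_g*\chi_k-\chi_k\|_1\leqslant M\epsilon+2C/k .
\]
With $J=\pi(c)\sigma(c')$ define
\[
L_{k,\mathbf t}:=\theta_k\sum_j\pi(\varepsilon_{F_k})\,\pi(t_j)\,J\,\pi(1_{E'_{k,j}}).
\]
Since $\sigma(c')$ commutes with $\pi$, it follows that
\[
\|\pi(w_{k,\mathbf t}[b'])\phi-L_{k,\mathbf t}\phi\|_\infty\leqslant(M\epsilon+2C/k)\|\phi\|_\infty+M\epsilon .
\]
So it suffices to prove, for this fixed $J$, that
\begin{equation}\label{eq:L}
\lim_{k\to\infty}\sup_{\mathbf t}\|L_{k,\mathbf t}\psi-M\,m_\hX(\psi)\|_\infty=0\qquad\text{for all }\psi\in L^2(\hX).
\end{equation}
As operators from $L^2(\hX)$ to $C(\hX)$, the $L_{k,\mathbf t}$ have norm at most $M\|J\|_{2\to\infty}<\infty$. Hence we only need to check \eqref{eq:L} on a total set. There are three cases.

\emph{Constants.} We have $L_{k,\mathbf t}1=m_G(\chi_k)\to M$.

\emph{The finite-dimensional part.} Let $\psi$ lie in the isotypic component $\cE$ of a non-trivial finite-dimensional irreducible representation of $G$. By Lemma~\ref{lemma:finite}, $L_{k,\mathbf t}\psi=\pi(\varepsilon_{F_k})\psi'$ for some $\psi'\in\cE$ with $\|\psi'\|_2\leqslant M\|\psi\|_2$. By \eqref{eq:F}, the norm of $\pi(\varepsilon_{F_k})$ on $\cE$ is at most $2^{-k}+\|\pi(\omega)^{r_k}|_\cE\|$, which tends to zero. As $\cE$ is a finite-dimensional subspace of $C(\hX)$, this gives \eqref{eq:L}.

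\emph{The weakly mixing part.} Let $\psi$ lie in the orthogonal complement $\cH_0$ of all finite-dimensional $G$-invariant subspaces. With $v_\hx$ as in item~(\ref{fact:kernel}) of Section~\ref{sec:facts},
\begin{equation}\label{eq:wm}
\|L_{k,\mathbf t}\psi\|_\infty\leqslant\int\chi_k(g)\,\|J\pi(g)\psi\|_\infty\,dm_G(g)\leqslant C\int f_k(g)\sup_{\hx}|\langle\pi(g)\psi,v_\hx\rangle|\,dm_G(g).
\end{equation}
The representation $\tilde\pi=\pi\otimes\bar\pi$ on $\cH_0\otimes\overline{\cH_0}$ has no non-zero invariant vector. Indeed, such a vector would be a Hilbert--Schmidt operator $T$ commuting with $G$, and $T^*T$ would have a non-zero finite-dimensional eigenspace. Therefore $\tilde\pi(f_k)=\tilde\pi(b)\tilde\pi(\omega_k)\tilde\pi(b)\to0$ strongly. For $v\in\cH_0$ we obtain
\[
\int f_k(g)\,|\langle\pi(g)\psi,v\rangle|^2\,dm_G(g)=\langle\tilde\pi(f_k)(\psi\otimes\bar\psi),v\otimes\bar v\rangle\to0 .
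\]
By orthogonal projection the left hand side tends to zero for all $v\in L^2(\hX)$. The compact set $\{v_\hx:\hx\in\hX\}$ can be approximated arbitrarily well by finite sets. So the right hand side of \eqref{eq:wm} tends to zero.
\end{proof}

Given $k$ and $\tau$, we apply the lemma with $t_j=t_{k,\tau(j)}$ for $j\leqslant N_k$ and $t_j=e$ otherwise.

\paragraph{Proof of (A2)}\quad\\
We have $w_{k,\mathbf t}[b]=(\theta_k/\card F_k)\,1_{A_{k,\tau}}$. So (A2) follows from Lemma~\ref{lemma:layers} and \eqref{eq:size}.
\qed

\paragraph{Proof of (A3)}\quad\\
Fix $\eta\in C_c(H)$ with $\eta\geqslant1_W$. Let $V$ be a compact identity neighbourhood, and let $c\in C_c(G)$ be a weight supported in $V$. For $A=A_{k,\tau}$,
\[
|1_A*c-1_A|\leqslant1_{\partial^VA}\leqslant1_{\partial^{V^2}A}*c .
\]
Put $b^+(t)=\max_{v\in V^2}b(tv)$ and $b^-(t)=\min_{v\in V^2}b(tv)$, and let $f_k^\pm$ and $E_{k,j}^\pm$ be the functions and layers belonging to $b'=b^\pm$. Then $f_k^-(t)\leqslant f_k(tv)\leqslant f_k^+(t)$ for $v\in V^2$. If $t\in\partial^{V^2}A$, then $tV^2$ meets one of the sets $st_jE_{k,j}$, $s\in F_k$, without being contained in it. Hence $t\in st_j(E^+_{k,j}\setminus E^-_{k,j})$. This shows that
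\[
\frac{\theta_k}{\card F_k}\,1_{\partial^{V^2}A}\leqslant w_{k,\mathbf t}[b^+]-w_{k,\mathbf t}[b^-].
\]
Apply Lemma~\ref{lemma:layers} to $b^\pm$ and to the continuous function $\phi(\hx)=\nuG\eta(\hx)(c)$. With \eqref{eq:convolution} and \eqref{eq:size} we obtain, for all $\hx$,
\[
\limsup_{n\to\infty}\nuWG(\hx)(|u_{A_n}*c-u_{A_n}|)\leqslant m_G(b^+-b^-)\cdot\dL\cdot m_H(\eta).
\]
The right hand side tends to zero as $V$ shrinks to $\{e\}$. This proves (A3) and completes the proof of Theorem~\ref{theo:existence}.
\qed

\section{Outlook}\label{sec:outlook}

\paragraph{Averaging sets}
The sets of Theorem~\ref{theo:existence}b are not nested, and we control their boundaries on one side only. For this reason we do not claim that maximal density along them is invariant under translations, as it is in \cite[Thm.~5a]{KR}. Invariance does hold for the weights of Theorem~\ref{theo:existence}a and for maximal Banach density. We also do not know whether every group has a sequence of \emph{sets} which is admissible for all its non-uniform schemes, as is the case for $\SL_2(\R)$.

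\paragraph{Non-uniform lattices}
By Theorem~\ref{theo:spectrum}a, the spectrum of the Mirsky system depends on the window only through its Haar periods. So for a non-uniform scheme, pure point spectrum is a property of the $G$-representation $L^2(\hX)^{H_W}$. We have not tried to characterise the lattices for which it holds.

\begin{thebibliography}{99}\small

\bibitem{BHS} M.~Baake, C.~Huck and N.~Strungaru, On weak model sets of extremal density, \emph{Indag. Math.} 28 (2017), 3--31.

\bibitem{BL} M.~Baake and D.~Lenz, Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra, \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1867--1893.

\bibitem{BJR} A.~Bellow, R.~Jones and J.~Rosenblatt, Almost everywhere convergence of weighted averages, \emph{Math. Ann.} 293 (1992), 399--426.

\bibitem{BHP1} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, Aperiodic order and spherical diffraction, I: auto-correlation of regular model sets, \emph{Proc. London Math. Soc.} 116 (2018), 957--996.

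\bibitem{BHP3} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, Aperiodic order and spherical diffraction, III: the shadow transform and the diffraction formula, \emph{J. Funct. Anal.} 281 (2021), 109265.

\bibitem{BKQW} M.~Boshernitzan, G.~Kolesnik, A.~Quas and M.~Wierdl, Ergodic averaging sequences, \emph{J. Anal. Math.} 95 (2005), 63--103.

\bibitem{BN} L.~Bowen and A.~Nevo, Pointwise ergodic theorems beyond amenable groups, \emph{Ergodic Theory Dynam. Systems} 33 (2013), 777--820.

\bibitem{CDGJ} M.~I.~Cortez, J.~Drewlo, J.~G\'omez and T.~J\"ager, Constructing Toeplitz arrays via cut and project schemes, arXiv:2512.19921.

\bibitem{CG} M.~I.~Cortez and J.~G\'omez, Almost 1-1 extensions of Furstenberg--Weiss type and test for amenability, arXiv:2403.06982.

\bibitem{DS} N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{GGPS} I.~M.~Gelfand, M.~I.~Graev and I.~I.~Piatetski-Shapiro, \emph{Representation Theory and Automorphic Functions}, Saunders, 1969.

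\bibitem{GN} A.~Gorodnik and A.~Nevo, Counting lattice points, \emph{J. Reine Angew. Math.} 663 (2012), 127--176.

\bibitem{HM} R.~Howe and C.~C.~Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem{Keller} G.~Keller, Maximal equicontinuous generic factors and weak model sets, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 6855--6875.

\bibitem{KR} G.~Keller and C.~Richard, Dynamics on the graph of the torus parametrisation, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 1048--1085; arXiv:1511.06137.

\bibitem{KR19} G.~Keller and C.~Richard, Periods and factors of weak model sets, \emph{Israel J. Math.} 229 (2019), 85--132.

\bibitem{KRS} G.~Keller, C.~Richard and N.~Strungaru, Spectrum of weak model sets with Borel windows, \emph{Canad. Math. Bull.} 66 (2023), 411--427.

\bibitem{Lin} E.~Lindenstrauss, Pointwise theorems for amenable groups, \emph{Invent. Math.} 146 (2001), 259--295.

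\bibitem{MNS} G.~A.~Margulis, A.~Nevo and E.~M.~Stein, Analogs of Wiener's ergodic theorems for semisimple Lie groups II, \emph{Duke Math. J.} 103 (2000), 233--259.

\bibitem{Meyer} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem{Moody} R.~V.~Moody, Uniform distribution in model sets, \emph{Canad. Math. Bull.} 45 (2002), 123--130.

\bibitem{Nevo} A.~Nevo, Pointwise ergodic theorems for actions of groups, in \emph{Handbook of Dynamical Systems}, Vol.~1B, Elsevier, 2006, 871--982.

\bibitem{Stein} E.~M.~Stein, On the maximal ergodic theorem, \emph{Proc. Nat. Acad. Sci. U.S.A.} 47 (1961), 1894--1897.

\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
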